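\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Var}{\operatorname{Var}}

\title{Law of the Log Determinant of a Gaussian Sample Covariance Matrix
by Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The log determinant of a sample covariance matrix is the basic statistic for
estimating the entropy of a Gaussian distribution. Cai, Liang and Zhou proved
that it is asymptotically normal along every sequence of dimensions
$p(n)\le n$. We give a short, self-contained proof of this theorem. After
Gram--Schmidt orthogonalization, one integration by parts reduces it to a
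variance computation. The proof uses no asymptotic expansion, no moment beyond
the second, no auxiliary limit theorem and no division into regimes. It also
gives convergence in total variation, with an explicit bound for all $n$ and
$p$. Sharp minimax estimation when $p/n\to0$ follows in a few more lines.
\end{abstract}

\section{Introduction}\label{sec:intro}

Limit laws for random determinants have a long history. The Gaussian theory
rests on Bartlett's factorization \cite{Bartlett} into independent chi-square
variables; see \cite{Goodman,Jonsson,Rouault}. Square matrices with more general
independent entries are treated in \cite{NV,BPZ}. In statistics, much of the
interest comes from the differential entropy of $\N_p(\mu,\Sigma)$, which is
\[
\mathcal H(\Sigma)=\tfrac p2\log(2\pi e)+\tfrac12\log\det\Sigma .
\]
Inference about the entropy is therefore inference about $\log\det\Sigma$.

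Let $X_1,\dots,X_{n+1}$ be independent $\N_p(\mu,\Sigma)$ vectors, where
$\Sigma$ is positive definite and $1\le p\le n$, and put
\[
\hat\Sigma=\frac1n\sum_{i=1}^{n+1}(X_i-\bar X)(X_i-\bar X)^T .
\]
The main theorem of Cai, Liang and Zhou \cite[Theorem 1]{CLZ} says that
$\log\det\hat\Sigma$, explicitly centered and scaled, converges in law to
$\N(0,1)$ as $n\to\infty$, however $p=p(n)\le n$ varies. Their proof expands a
characteristic function by Stirling's formula at complex arguments, and controls
the remainder by separating two ranges of $n-p$. Later work on this and closely
related determinants obtains finer information from cumulants or expansions of
transforms \cite{GKT,EK,Zhao2}.

The purpose of this note is to prove the theorem with less. Let $W$ be the
normalized log determinant. We exhibit a random variable $S$ such that
\begin{equation}\label{eq:idea}
\E[Sf(W)]=\E f'(W)\quad\text{for all Lipschitz }f,
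\qquad\text{and}\qquad \E S^2=1 .
\end{equation}
Taking $f(w)=w$ gives $\E(S-W)^2=\E W^2-1$. Hence, if $\E W^2$ is close to one,
then \eqref{eq:idea} nearly holds with $W$ in place of $S$, and that identity
characterizes the standard normal law. Only the variance of $W$ has to be
estimated.

The ingredients have precedents. The characterization just mentioned is due to
Stein \cite{Stein}. Bounds on the total variation distance to normality in terms
of Fisher information go back to Shimizu \cite{Shimizu} and to Cacoullos,
Papathanasiou and Utev \cite{CPU}; see also \cite{LS}. The weighted sum of scores
that defines $S$ is the one behind the Stam--Blachman inequality
\cite{Stam,Blachman}. For determinants, the closest work is that of Diez and
Tudor \cite{DT}. They treat the square case in Wasserstein distance by
Stein--Malliavin calculus, isolating the second Wiener chaos of each
$\log\chi^2$ factor. Zhao \cite{Zhao1} uses the same projection for correlation
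matrices and records the residual variance bound that reappears in
Lemma~\ref{lem:score}. Our $S$ is the normalized sum of these projections. What
we add is the observation that it satisfies \eqref{eq:idea} exactly, under the
very normalization of \cite{CLZ}, so that no limit theorem for $S$ is needed.
None of the results just cited is assumed below.

Section~\ref{sec:law} states the limit law, and Section~\ref{sec:est} turns to
estimation. Section~\ref{sec:disc} compares the argument with other proofs. All
proofs are in Section~\ref{sec:proofs}.

\section{Limiting Law of the Log Determinant}\label{sec:law}

Write $\psi=\Gamma'/\Gamma$ and $a_k=(n-k+1)/2$ for $1\le k\le p$. The centering
and scaling constants of \cite{CLZ} are given by
\[
\tau_{n,p}=\sum_{k=1}^p\Big[\psi(a_k)-\log\frac n2\Big],
\qquad
\sigma_{n,p}^2=\sum_{k=1}^p\frac1{a_k}.
\]
Define
\[
W=\frac{\log\det\hat\Sigma-\tau_{n,p}-\log\det\Sigma}{\sigma_{n,p}},
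\qquad
r_{n,p}=\frac{\sum_{m=n-p+1}^n m^{-2}}{\sum_{m=n-p+1}^n m^{-1}},
\]
and let $Z\sim\N(0,1)$.

\begin{theorem}[Asymptotic Normality]\label{thm:clt}
For all $1\le p\le n$ and every Borel set $B\subset\mathbb R$,
\begin{equation}\label{eq:tv}
\big|\PP(W\in B)-\PP(Z\in B)\big|\le\sqrt{\pi r_{n,p}}
\le\min\Big\{\sqrt{\frac{\pi}{n-p+1}},\ \frac{2.3}{\sqrt{\log(n+1)}}\Big\}.
\end{equation}
In particular, $W\stackrel{L}{\longrightarrow}\N(0,1)$ as $n\to\infty$, for every
sequence $p(n)\le n$.
\end{theorem}

The last assertion is \cite[Theorem 1]{CLZ}. The bound is $O(n^{-1/2})$ when $p$
is fixed or $p/n$ stays away from one. It is $O((\log n)^{-1/2})$ in all cases,
including $p=n$, and the ratio $p/n$ need not converge.

\section{Estimation of the Log Determinant and the Entropy}\label{sec:est}

Let $T=\log\det\Sigma$, and let $\hat T=\log\det\hat\Sigma-\tau_{n,p}$ be the
unbiased estimator studied in \cite{AG,CLZ}. Statements about $T$ transfer to
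$\mathcal H(\Sigma)$ by an affine map. If $z$ is the upper $\alpha/2$ quantile of
$Z$, then by Theorem~\ref{thm:clt} the interval $\hat T\pm z\sigma_{n,p}$ covers
$T$ with probability within $\sqrt{\pi r_{n,p}}$ of $1-\alpha$. The variance
computation behind that theorem also gives the upper bound in the next result.

\begin{theorem}[Risk Bounds]\label{thm:risk}
For $1\le p<n$ and any fixed $\mu$,
\[
\frac{2p}{n+1}\le\inf_\delta\sup_\Sigma\E(\delta-T)^2
\le\sup_\Sigma\E(\hat T-T)^2
\le-2\log\Big(1-\frac pn\Big)+\frac{3p}{n(n-p)},
\]
where $\delta$ ranges over all estimators. Consequently, if $p/n\to0$, both the
minimax risk and the risk of $\hat T$ are $(2+o(1))\,p/n$.
\end{theorem}

This recovers the upper bound and the asymptotic optimality in
\cite[Theorems 2 and 4]{CLZ}. The finite-sample lower bound is stated there as
$2p/n$. Ours has $n+1$ in the denominator and allows $\delta$ to use $\mu$.

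\section{Discussions}\label{sec:disc}

Like the earlier Gaussian proofs, ours starts by writing $W$ as a sum of
independent log-gamma variables. The saving comes after that step. A proof by
transforms or cumulants must control the gamma function beyond second order and
then pass from transforms or moments to distributions. A proof by Lyapunov's
theorem needs a higher moment of each summand. It also needs a second argument
for bounded $p$, where the summands are not individually negligible. Linearizing
the logarithm avoids the higher log-moments, but leaves a central limit theorem
to be proved for the linear part. Identity \eqref{eq:idea} removes each of these
tasks. The ratio $r_{n,p}$ also appears in \cite[Lemma 3]{CLZ}; viewing it as a
weighted average removes the case distinction made there.

The exactness of \eqref{eq:idea} has a statistical explanation. The logarithm of
a gamma variable of shape $a$ has Fisher information $a$ for a shift. Thus
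$\sigma_{n,p}^2$ is a sum of Cram\'er--Rao bounds. The proof shows that the true
variance nearly attains this sum, and that near attainment forces near
normality.

We do not claim that the rate in \eqref{eq:tv} is optimal. For square matrices,
finer methods give the rate $(\log n)^{-3/2}$ in Kolmogorov distance
\cite{HJP}, for a more accurate scaling than $\sigma_{n,n}$.

\section{Proofs}\label{sec:proofs}

We abbreviate $\sigma=\sigma_{n,p}$. Beyond calculus and basic probability, we
use only the classical series $\psi'(a)=\sum_{j\ge0}(a+j)^{-2}$ for $a>0$
\cite[Eq.~5.15.1]{NIST}. Comparing the terms with $j\ge1$ to an integral gives
\begin{equation}\label{eq:tri}
\psi'(a)\le a^{-1}+a^{-2}.
\end{equation}
The first lemma is Bartlett's factorization, proved here for completeness.

\begin{lemma}\label{lem:bartlett}
There are independent gamma variables $V_1,\dots,V_p$, of shapes
$a_1,\dots,a_p$ and unit scale, such that
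\[
W=\frac1\sigma\sum_{k=1}^p\big(\log V_k-\psi(a_k)\big).
\]
\end{lemma}

\begin{proof}
Let $X$ be the matrix with rows $(X_i-\mu)^T$. Let the $n$ columns of $Q$ be an
orthonormal basis of the orthogonal complement of $(1,\dots,1)$ in
$\mathbb R^{n+1}$. Then $G=Q^TX\Sigma^{-1/2}$ is an $n\times p$ matrix of
independent standard normals, and
$n\hat\Sigma=X^TQQ^TX=\Sigma^{1/2}G^TG\,\Sigma^{1/2}$. By Gram--Schmidt,
$\det G^TG=\prod_k(2V_k)$, where $2V_k$ is the squared distance from the $k$th
column of $G$ to the span of the earlier columns. That span almost surely has
dimension $k-1$, so $2V_k$ is $\chi^2_{n-k+1}$ conditionally on those columns.
Hence the $V_k$ are independent with the stated laws, and
$\log\det\hat\Sigma-\log\det\Sigma=\sum_k[\log V_k-\log(n/2)]$.
\end{proof}

The second lemma is the heart of the proof. Define
\[
S=\frac1\sigma\sum_{k=1}^p\frac{V_k-a_k}{a_k}.
\]

\begin{lemma}\label{lem:score}
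For every Lipschitz function $f$, we have $\E[Sf(W)]=\E f'(W)$. Moreover,
\[
\E(S-W)^2=\E W^2-1\le 2r_{n,p}.
\]
\end{lemma}

\begin{proof}
The variable $\log V_k$ has density $q_k(y)=\exp(a_ky-e^y)/\Gamma(a_k)$, which
satisfies $q_k'(y)=-(e^y-a_k)q_k(y)$. Fix the other $V_j$ and integrate by parts
in $y=\log V_k$. The boundary terms vanish because $q_k$ decays at least
exponentially, and $W$ is affine in $y$ with slope $1/\sigma$. Therefore
\[
\E\big[(V_k-a_k)f(W)\big]=\sigma^{-1}\E f'(W).
\]
Divide by $\sigma a_k$ and sum over $k$. Since $\sum_k1/a_k=\sigma^2$, this is the
first claim.

The choice $f(w)=w$ gives $\E[SW]=1$, and $\Var V_k=a_k$ gives $\E S^2=1$. So
$\E(S-W)^2=\E W^2-1$. Finally, $\E V_k^t=\Gamma(a_k+t)/\Gamma(a_k)$ shows that
$\log V_k$ has mean $\psi(a_k)$ and variance $\psi'(a_k)$. By \eqref{eq:tri},
\[
\E W^2=\frac1{\sigma^2}\sum_{k=1}^p\psi'(a_k)
\le1+\frac1{\sigma^2}\sum_{k=1}^p\frac1{a_k^2}=1+2r_{n,p}.\qedhere
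\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}

Put $h=\mathbf 1_B-\PP(Z\in B)$. Following Stein, let
\[
f(w)=e^{w^2/2}\int_{-\infty}^w h(y)e^{-y^2/2}\,dy
=-e^{w^2/2}\int_w^\infty h(y)e^{-y^2/2}\,dy ,
\]
so that $f'(w)-wf(w)=h(w)$ almost everywhere. Use the first expression for
$w\le0$ and the second for $w>0$. Since $|h|\le1$,
\[
|f(w)|\le\int_0^\infty e^{-|w|u-u^2/2}\,du\le\min\big\{\sqrt{\pi/2},\,1/|w|\big\}.
\]
Thus $|f'|\le2$ and $f$ is Lipschitz. As $W$ has a density,
Lemma~\ref{lem:score} and the Cauchy--Schwarz inequality give
\[
|\E h(W)|=\big|\E[f'(W)-Wf(W)]\big|=\big|\E[(S-W)f(W)]\big|
\le\sqrt{\pi/2}\,\sqrt{2r_{n,p}} .
\]
This is the first inequality in \eqref{eq:tv}.

For the second, note that $r_{n,p}$ is a weighted average of the numbers $1/m$,
$n-p<m\le n$, with weights proportional to $1/m$. It is at most the largest of
them, $1/(n-p+1)$. Including the indices $m\le n-p$ brings in only larger
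numbers and so raises the average. Hence
\[
r_{n,p}\le r_{n,n}\le\frac{\pi^2/6}{\log(n+1)},
\]
and $\sqrt{\pi^3/6}<2.3$. \qed

\subsection{Proof of Theorem \ref{thm:risk}}

By Lemma~\ref{lem:score},
\[
\E(\hat T-T)^2=\sigma^2\,\E W^2\le\sum_{m=n-p+1}^n\Big(\frac2m+\frac4{m^2}\Big).
\]
For $m\ge2$ we have $2/m+1/m^2\le-2\log(1-1/m)$ and $3/m^2\le3/(m-1)-3/m$.
Both bounds telescope when summed, which proves the upper bound.

For the lower bound we use van Trees' argument \cite{GL}. Take
$\Sigma=e^{\theta/p}I$, so that $T=\theta$. The score for $\theta$ is
\[
\frac1{2p}\Big(e^{-\theta/p}\sum_{i=1}^{n+1}\|X_i-\mu\|^2-(n+1)p\Big),
\]
with mean zero and variance $(n+1)/(2p)$. Give $\theta$ the prior density
$A^{-1}\cos^2(\pi\theta/(2A))$ on $[-A,A]$, whose Fisher information is
$\pi^2/A^2$. Let $q$ be the joint density of the data and $\theta$. It vanishes
at $\theta=\pm A$, so for any $\delta$ of finite Bayes risk, integration by parts
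in $\theta$ gives $\E[(\delta-\theta)\,\partial_\theta\log q]=1$. By
Cauchy--Schwarz, the Bayes risk, and hence the maximum risk, is at least
\[
\frac1{\E(\partial_\theta\log q)^2}
=\Big(\frac{n+1}{2p}+\frac{\pi^2}{A^2}\Big)^{-1}.
\]
Letting $A\to\infty$ gives the lower bound. When $p/n\to0$, the lower and upper
bounds are both $(2+o(1))\,p/n$. \qed

\end{document}
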